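# Chaos and arbitrary recurrent dynamics forced by the combinatorics of networks with steep sigmoidal nonlinearities

Claude

*Autonomous unpublished manuscript*

**Abstract.** The parameter space of a regulatory network with steep sigmoidal nonlinearities splits into finitely many open regions, and the region alone determines the equilibria. We study the recurrent dynamics that a region can impose on all of the differential equations it contains, and show that it can be arbitrary. Given a continuous self-map of a compact polyhedron and $\delta>0$, we construct a network and a region with the following property. For all decay rates, thresholds and expression levels in the region, and all sufficiently steep sigmoids, the flow has a trapping region whose return map has the homotopy type of the given map and follows it to within $\delta$. Consequently, the Conley indices of every such map are forced by some region. So is every hyperbolic basic set, as a factor to which all periodic orbits lift. We also give a network with seven nodes that has a topological horseshoe throughout an entire region.

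## 1. Introduction

Differential equation models of gene regulation contain many rates and thresholds that have not been measured, and their nonlinearities are known only to be monotone and switch-like. The most useful statements about such a model are those that survive large changes in all of these ingredients. The DSGRN approach [3] organizes the search for such statements. It divides the parameter space of a network into finitely many open regions, called *combinatorial parameters*, each defined by a list of inequalities. The state transition graph of the associated switching system is constant on each region. One then asks which features of the dynamics a region *forces*, in the sense that they are present at every parameter in it and for all sufficiently steep sigmoids.

For equilibria this was answered by Duncan, Gedeon, Kokubu, Mischaikow and Oka [5]: the equilibria correspond to a finite list of cells that can be read from the region. Their paper closes by asking how the combinatorial data is related to periodic orbits and other recurrent dynamics. Morse decompositions were obtained for planar systems in [10]. For ramp nonlinearities, Gameiro et al. [9] obtain Morse decompositions, Conley indices and connection matrices, and use them to find periodic and connecting orbits. For the switching system itself, attracting cycles without branching are treated in [11, 7, 19].

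Much less is known about chaos. It has been found in switching networks at particular parameter values [6, 12], and the transition graph gives *upper* bounds on entropy [21]. Sigmoidal networks can imitate any structurally stable dynamics when their parameters are tuned to the target system [18]. As far as we know, no combinatorial parameter has been shown to force chaos. There is a reason to doubt that one could. A region places no restriction on the relative speeds of the variables, while the stretching in known examples is computed from those speeds.

In this paper we show that combinatorial parameters can force chaos, and that they can force an approximation of any prescribed map. Theorem 3.2 states that every continuous self-map of a compact polyhedron is reproduced, up to homotopy and to any accuracy, by a return map of *every* steep system in a suitable region. From this we deduce that all Conley indices of such maps are forced (Theorem 3.3), as are horseshoes, solenoids and transitive Anosov diffeomorphisms together with all their periodic orbits (Theorem 3.4). Seven nodes suffice to force a horseshoe (Theorem 3.5).

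The construction draws on ideas from asynchronous computation. Our nodes are latches controlled by a handshake, as in the speed-independent circuits of Muller and Bartky [16]. A latch can remain undecided for an arbitrarily long time [15]. We read latches at thresholds away from their switching point, as masking registers do [8], so an undecided latch never stops the system. Recording the order in which latches switch on then performs a barycentric subdivision. This parallels the subdivisions produced by wait-free snapshot protocols [1, 13]. Subdivision provides stretching at any speed, and the simplicial approximation theorem converts it into an arbitrary map. The passage from approximation to periodic orbits uses shadowing and the fixed point index in the manner of [20, 22].

### 1.1. Organization of the paper

Section 2 defines the systems and a class of networks given by logical formulas. Section 3 states the results. Section 4 describes the dynamics common to all our networks. The main theorem is proved in Section 5, its consequences in Section 6, and the seven node theorem in Section 7. Section 8 discusses the scope of the results.

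## 2. Regulatory Networks and Combinatorial Parameters

We follow the setting of [3, 5].

**Definition 2.1.** A *regulatory network* is a finite directed graph on $N$ nodes in which each edge is activating ($j\to i$) or repressing ($j\dashv i$). Self edges are allowed, there is at most one edge from $j$ to $i$, and every node has a target.

A *switching parameter* $Z=(L,U,\theta,\Gamma)$ consists of a decay rate $\gamma_i>0$ for each node, and numbers $0<L_{ij}<U_{ij}$ and $\theta_{ij}>0$ for each edge from $j$ to $i$. Edges with the same source have distinct thresholds. For an activating edge, the step function $\sigma_{ij}$ equals $L_{ij}$ below $\theta_{ij}$ and $U_{ij}$ above it. For a repressing edge the values are exchanged. The *sigmoidal system* $\mathcal S(Z,\varepsilon)$ is

$$\dot x_i=-\gamma_ix_i+\Lambda_i(x;\varepsilon),\qquad \Lambda_i(x;\varepsilon)=\prod_{\ell}\sum_{j\in I_\ell}\sigma_{ij}(x_j;\varepsilon),$$

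where the sets $I_\ell$ partition the sources of $i$. Each $\sigma_{ij}(\cdot;\varepsilon)$ is monotone, is locally Lipschitz, takes values in $[L_{ij},U_{ij}]$, and converges to $\sigma_{ij}$ as $\varepsilon\to0$ at every point other than $\theta_{ij}$.

This includes the sigmoidal perturbations of [5], Hill functions and ramp functions. We call $\Lambda_i$ a *sum* if there is a single set $I_\ell$, and a *product* if all $I_\ell$ are singletons.

**Definition 2.2.** Let $A$ assign $0$ or $1$ to each source of $i$. Let $\omega_i(A)$ be the value of $\Lambda_i$ when $\sigma_{ij}$ is replaced by $U_{ij}$ if $A_j=1$ and by $L_{ij}$ if $A_j=0$. A *combinatorial parameter* $\mathcal P$ is a nonempty set consisting of all $Z$ with a prescribed order of the thresholds at each node and prescribed nonzero signs of all the numbers $\omega_i(A)-\gamma_i\theta_{ki}$.

Multiplying $\gamma_i$ and $\Lambda_i$ by the same positive constant does not change $\mathcal P$. Every combinatorial parameter therefore contains all vectors of decay rates.

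### 2.1. Networks defined by formulas

**Definition 2.3.** A *literal* is a symbol $[j]^+_r$ or $[j]^-_r$, where $j$ is a node and $r\in\{0,1,2,3,4\}$ is its *rank*. A *ranked logic* assigns to each node $i$ a formula $b_i$ in which no node occurs twice. The formula is built from one literal by repeatedly taking the conjunction or disjunction with one more literal.

The associated network has an edge $j\to i$ of rank $r$ if $b_i$ contains $[j]^+_r$, and an edge $j\dashv i$ of rank $r$ if $b_i$ contains $[j]^-_r$. We write $b_i(A)$ for the value of $b_i$ when the literal of each source $j$ has the value $A_j$. A combinatorial parameter is *compatible* with the logic if its elements satisfy two conditions:

1. Among the edges leaving a node, those of lower rank have smaller thresholds.
2. For every node $i$, every target $k$ of $i$ and every $A$, we have $\omega_i(A)>\gamma_i\theta_{ki}$ if and only if $b_i(A)=1$.

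In the language of [2], these parameters unfold a monotone Boolean model by ordering its thresholds.

**Lemma 2.4.** *If each $\Lambda_i$ is a sum or a product, then every ranked logic has a compatible combinatorial parameter.*

*Proof.* Fix $i$. There are weights $w_j>0$ and a number $t>0$ such that $\sum w_jA_j>t$ when $b_i(A)=1$ and $\sum w_jA_j<t$ when $b_i(A)=0$. For one literal take weight $1$ and $t=1/2$. When a literal is added, give it the total weight $W$ of the earlier ones. Keep $t$ for a disjunction, and replace it by $t+W$ for a conjunction.

Put $L_{ij}=1$. Put $U_{ij}=1+w_j$ for a sum and $U_{ij}=e^{w_j}$ for a product. The values of $\omega_i$ on $b_i^{-1}(0)$ then lie strictly below its values on $b_i^{-1}(1)$. Place the numbers $\gamma_i\theta_{ki}$ in the gap, in order of rank. The choices at different nodes involve different parameters. ∎

**Definition 2.5.** A ranked logic is *clocked* if it has *clock nodes* $c_k$, $k\in\mathbb Z/m$, with $m\ge4$, and the following holds. Every formula has the form

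$$b_i=h_i\wedge\big([i]^+_1\vee s_i\big),$$

where $h_i$ is a single literal. For the clock nodes,

$$h_{c_k}=[c_{k+1}]^-_3,\qquad s_{c_k}=[c_{k-1}]^+_4\wedge[c_{k-2}]^-_0\wedge e_k,$$

where $e_k$ involves only the remaining nodes, called *data nodes*. We allow $s_i$ to be absent for a data node, and then regard it as always false.

Thus each node is a latch. It is switched on by $s_i$ and sustains itself as long as $h_i$ holds. The clock advances to $c_k$ once the condition $e_k$ is met.

**Example 2.6.** The *tent network* has four clock nodes, three data nodes $a,p,q$, and 38 edges. Put $G=[c_3]^+_4\wedge[c_0]^-_2$. The data nodes are given by the following table.

| node | $h_i$ | $s_i$ |
|---|---|---|
| $a$ | $[c_0]^-_3$ | $[p]^+_3\wedge[q]^+_3$ |
| $p$ | $[c_2]^-_3$ | $G\wedge[a]^-_2$ |
| $q$ | $[c_2]^-_3$ | $G\wedge[a]^+_3$ |

The clock conditions are

$$e_0=[p]^+_3\vee[q]^+_3,\qquad e_1=[a]^-_0,\qquad e_2=[a]^+_3\vee[p]^-_2\vee[q]^-_2,\qquad e_3=[p]^-_0\wedge[q]^-_0 .$$

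In one turn of the clock the network erases $a$, stores "$p$ and $q$" in $a$, and erases $p$ and $q$. It then switches on $p$ if $a$ is low and $q$ if $a$ is high. The states with at least one of $p,q$ on form a thickened arc, which runs from "$p$ only" through "both" to "$q$ only". One turn sends the two ends to "$p$ only" and the middle to "$q$ only", as the tent map does.

## 3. Dynamics Forced by a Combinatorial Parameter

A combinatorial parameter $\mathcal P$ *forces* a property if, for every $Z\in\mathcal P$ and every family of sigmoids, $\mathcal S(Z,\varepsilon)$ has the property for all sufficiently small $\varepsilon$.

**Definition 3.1.** A *trapping section* is a finite union $S$ of compact boxes in a hyperplane $\{x_i=\text{const}\}$ with the following properties. The vector field is transverse to the hyperplane on $S$. Every point of $S$ returns to $S$, and the first return time is continuous. The first return map $P$ sends $S$ into its interior relative to the hyperplane.

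The map $P$ is injective. The union $\mathcal T$ of the forward orbits of $S$ is homeomorphic to the mapping torus of $P$. By transversality the flow eventually carries $\mathcal T$ into its own interior. So $\mathcal T$ is a trapping region without equilibria, and its periodic orbits are those of $P$.

**Theorem 3.2.** *Let $X$ be a compact polyhedron with a metric $d$, let $f:X\to X$ be continuous, and let $\delta>0$. There are a regulatory network and a combinatorial parameter that forces the existence of a trapping section $S$ and continuous maps $\pi:S\to X$ and $\iota:X\to S$ with the following properties.*

**(a)** *We have $\pi\iota=\mathrm{id}_X$, and there is a homotopy $H_\lambda$ from $\iota\pi$ to $\mathrm{id}_S$ with $\pi H_\lambda=\pi$.*

**(b)** *There is a homotopy $P_\lambda:S\to S$ from $P_0=\iota f\pi$ to the return map $P_1=P$ such that*

$$d\big(\pi P_\lambda(x),\,f\pi(x)\big)<\delta\qquad\text{for all }x\in S,\ \lambda\in[0,1].$$

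*The objects $S,\pi,\iota$ and an upper bound for the return time depend only on $Z$. Each $\Lambda_i$ may be chosen to be a sum or a product.*

The order of the quantifiers separates this from realization theorems such as [18]. Only a graph and a list of inequalities are chosen in terms of $f$. The rates, the thresholds and the shapes of the sigmoids are chosen afterwards, subject only to these inequalities and to steepness.

The next two theorems turn the approximation into exact statements. For the Conley index of a continuous map we use [17].

**Theorem 3.3.** *In Theorem 3.2, the trapping region $\mathcal T$ is homotopy equivalent to the mapping torus of $f$. Suppose that finitely many isolating neighborhoods $Q$ for $f$ are given and that $\delta$ is small enough. Then each $\pi^{-1}(Q)$ is an isolating neighborhood for $P$ with the same homotopy Conley index as $Q$.*

Let $F$ be a homeomorphism of a compact space $\Omega$. We say that $P$ *covers* $F$ if there are a compact set $\Omega'=P(\Omega')$ and a continuous surjection $\psi:\Omega'\to\Omega$ with $\psi P=F\psi$, such that every periodic point of $F$ is the image of a periodic point of $P$ with the same least period.

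**Theorem 3.4.** *Let $f$ be a $C^1$ diffeomorphism of a closed manifold, and let $\Omega$ be a locally maximal hyperbolic set in which periodic points are dense. There are a network and a combinatorial parameter that forces a trapping section whose return map covers $f|_\Omega$. If $\Omega$ is an attractor, then $\Omega'$ can be taken to be an attractor.*

The networks in these theorems may be large. For a horseshoe a small one suffices.

**Theorem 3.5.** *Every combinatorial parameter compatible with the tent network forces a trapping section whose return map covers the full shift on $\{0,1\}^{\mathbb Z}$. In particular, $P^n$ has at least $2^n$ fixed points for every $n$. The topological entropy of the flow is bounded below by a positive constant that depends only on $Z$.*

In Theorem 3.5 the section is contractible. The attractor in $\mathcal T$ therefore has the Conley index of a single stable periodic orbit, although it contains infinitely many periodic orbits at every parameter in the region.

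## 4. Dynamics of Clocked Networks

### 4.1. Sign conditions

We work in rescaled coordinates $y\in B=[-2,5]^N$, in which a threshold of rank $r$ lies between $r-1$ and $r$. At a point $y$, literals are evaluated as follows.

| literal | true if | false if |
|---|---|---|
| $[j]^+_r$ | $y_j\ge r$ | $y_j\le r-1$ |
| $[j]^-_r$ | $y_j\le r-1$ | $y_j\ge r$ |

In between, a literal is neither true nor false. A conjunction is true if all its terms are true, and false if one of them is false. A disjunction is true if one of its terms is true, and false if all of them are false.

**Lemma 4.1.** *Let $Z$ belong to a combinatorial parameter compatible with a ranked logic. There are a coordinate change $x_i=\ell_i(y_i)$ and a number $\nu>0$, depending only on $Z$, such that the following hold on $B$ for all small $\varepsilon$.*

- **(A0)** *$\dot y_i>0$ if $y_i=-2$, and $\dot y_i<0$ if $y_i=5$.*
- **(A1)** *If $b_i$ is true and $y_i\le4$, then $\dot y_i\ge\nu$.*
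- **(A2)** *If $b_i$ is false and $y_i\ge-1$, then $\dot y_i\le-\nu$.*

*Proof.* Let $\gamma_i\alpha_i$ be the maximum of $\omega_i$ on $b_i^{-1}(0)$, and let $\gamma_i\beta_i$ be its minimum on $b_i^{-1}(1)$. By compatibility we can choose levels

$$\alpha_i<\ell_i(-1)<\ell_i(0)<\dots<\ell_i(4)<\beta_i$$

such that every threshold $\theta_{ki}$ of rank $r$ lies in $(\ell_i(r-1),\ell_i(r))$. Choose $0<\ell_i(-2)<\min\omega_i/\gamma_i$ and $\ell_i(5)>\max\omega_i/\gamma_i$. Extend $\ell_i$ to a smooth function with positive derivative. Since $\min\omega_i\le\Lambda_i\le\max\omega_i$, condition (A0) holds.

Suppose the literal of $j$ in $b_i$ is true. Then $\sigma_{ij}(x_j;\varepsilon)\ge U_{ij}-o(1)$. This estimate is uniform in $y$, because $\sigma_{ij}(\cdot;\varepsilon)$ is monotone and converges at the levels $\ell_j(r)$. In all cases $\sigma_{ij}(x_j;\varepsilon)\ge L_{ij}$.

If $b_i$ is true, then $b_i(A)=1$ for the indicator $A$ of the true literals. Hence $\Lambda_i\ge\gamma_i\beta_i-o(1)$. If also $y_i\le4$, then $\dot x_i\ge\gamma_i(\beta_i-\ell_i(4))/2$ for small $\varepsilon$. Since $\ell_i'$ is bounded on $[-2,5]$, this gives (A1). The proof of (A2) is symmetric. ∎

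**Remark 4.2.** The rest of the paper uses only (A0)–(A2), so the theorems hold for every locally Lipschitz vector field with these properties. For ramp functions it is enough that the ramps at each node $i$ occupy disjoint closed intervals in $(\alpha_i,\beta_i)$.

The theorems also hold, for some combinatorial parameter, in every larger network with sum or product interactions that contains ours as a signed subgraph. Give rank 4 to the additional edges leaving the original nodes. In Lemma 2.4, give very small weights to the additional edges entering them. Then (A1) and (A2) hold for the original nodes, and (A0) can be arranged for all nodes. The additional coordinates are left unrestricted in the sections below and are set to $0$ by $\iota$.

### 4.2. Latches and the clock

From now on the logic is clocked. By (A0), a solution starting in $B$ lies in the interior of $B$ at all positive times.

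**Lemma 4.3.** *The following hold for each node $i$ on any time interval that begins at $t'$.*

- **(L1)** *If $h_i$ is true throughout and $y_i(t')\ge1$, then $y_i(t)\ge\min\{4,\ y_i(t')+\nu(t-t')\}$.*
- **(L2)** *If $h_i$ and $s_i$ are true throughout, then $y_i(t)\ge\min\{4,\ -2+\nu(t-t')\}$.*
- **(L3)** *If $s_i$ is false throughout and $y_i(t')\le0$, then $y_i(t)<0$ for $t>t'$.*
- **(L4)** *If $h_i$ is false throughout, then $y_i(t)\le-1$ for $t\ge t'+6/\nu$.*

*Proof.* In (L1), $b_i$ is true whenever $y_i\ge1$. In (L2) it is always true. In (L3) it is false whenever $y_i\le0$. In (L4) it is always false. Apply (A1) and (A2). ∎

Define the pairwise disjoint sets

$$\Sigma_k=\{y\in B:\ y_{c_k}=3,\ \ y_{c_j}\le0\text{ for }j\ne k-1,k\}.$$

By (A1), $\dot y_{c_k}\ge\nu$ on $\Sigma_k$. For a solution with $y(0)\in\Sigma_k$ and for $r=1,2,3$, let $t_r$ be the first time at which $y_{c_{k+1}}=r$. Put $t_r=\infty$ if there is no such time. We call the motion on $[0,t_3]$ *passage $k$*.

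**Lemma 4.4.** *Let $y(0)\in\Sigma_k$.*

- **(C1)** *For $j\ne k-1,k,k+1$ we have $y_{c_j}<0$ on $(0,t_3]$. This applies in particular to $j=k\pm2$.*
- **(C2)** *We have $y_{c_k}(t)\ge\min\{4,3+\nu t\}$ on $[0,t_2]$, and $y_{c_{k-1}}\le-1$ on $[6/\nu,t_2]$.*
- **(C3)** *If $t'\ge6/\nu$ and $e_{k+1}$ is true throughout $[t',t'+3/\nu]\cap[0,t_1]$, then $t_1\le t'+3/\nu$.*
- **(C4)** *Suppose $t_1<\infty$. Then $y_{c_{k+1}}$ increases on $[t_1,t_3]$ and $t_3\le t_1+2/\nu$. There is a time $t_0<t_1$ such that $e_{k+1}$ is not false at $t_0$ and $y_{c_{k-1}}<0$ on $[t_0,t_3]$.*
- **(C5)** *Suppose $t_1<\infty$. Then $y(t_3)\in\Sigma_{k+1}$, the solution meets no $\Sigma_j$ during $(0,t_3)$, and $t_3$ depends continuously on $y(0)$.*

*Proof.* (C1) The formula $s_{c_j}$ is false when $y_{c_{j-1}}\le3$. For $j=k+2$ this holds on $[0,t_3]$. Apply (L3) successively to $j=k+2,\dots,k+m-2$. The last assertion uses $m\ge4$.

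(C2) On $[0,t_2]$ the literal $h_{c_k}$ is true, so (L1) gives the first claim. Then $h_{c_{k-1}}$ is false, and (L4) gives the second.

(C3) By (C1), $h_{c_{k+1}}$ is true on $[0,t_3]$. Suppose $t_1>t'+3/\nu$. By (C2), $s_{c_{k+1}}$ is true on $[t',t'+3/\nu]$. Then (L2) gives $y_{c_{k+1}}(t'+3/\nu)\ge1$, a contradiction.

(C4) The first claim follows from (A1). By (L3), there is a time $t_0<t_1$ at which $s_{c_{k+1}}$ is not false. At that time $e_{k+1}$ is not false and $y_{c_{k-1}}<0$. By (C1) for $j=k-2$, the formula $s_{c_{k-1}}$ is false on $[0,t_3]$. So $y_{c_{k-1}}$ remains negative by (L3).

(C5) We have $y(t_3)\in\Sigma_{k+1}$ by (C1) and (C4). During $(0,t_3)$ only $\Sigma_{k-1}$ and $\Sigma_k$ could be met, and both require $y_{c_k}\le3$ and $y_{c_{k+1}}\le0$. However, $y_{c_k}>3$ on $(0,t_2]$ and $y_{c_{k+1}}\ge2$ on $[t_2,t_3]$. Finally, $t_3$ is continuous because it is the first time at which a level is reached and the crossing is transverse. ∎

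## 5. Proof of Theorem 3.2

### 5.1. Relay networks

We regard a simplex as a nonempty set of vertices. The vertices of the barycentric subdivision $\operatorname{sd}K$ are the simplices of $K$, and its simplices are the chains of simplices of $K$.

Let $K$ be a finite simplicial complex, let $m\ge4$, and put $K_k=\operatorname{sd}^kK$ for $0\le k\le m-1$. Let $g:K_{m-1}\to K_0$ be a simplicial map. Indices are taken modulo $m$. The *relay network* of $g$ has clock nodes $c_k$, and its data nodes are the disjoint union of the vertex sets $V_k$ of the complexes $K_k$. Put

$$e_k=\bigwedge_{v\in V_{k-2}}[v]^-_0\ \wedge\ \bigvee_{v\in V_k}[v]^+_3 .$$

For $w\in V_k$ put

$$h_w=[c_{k+1}]^-_3,\qquad s_w=[c_{k-1}]^+_4\wedge[c_k]^-_2\wedge u_w ,$$

where

$$u_w=\bigwedge_{v\in w}[v]^+_3\ \wedge\bigwedge_{v\in V_{k-1}\setminus w}[v]^-_2\quad(k\ne0),\qquad\qquad u_w=\bigvee_{g(v)=w}[v]^+_3\quad(k=0).$$

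If $w\in V_0$ is not in the image of $g$, then $s_w$ is absent. These formulas define a clocked logic.

Write $\operatorname{supp}_k(y)=\{v\in V_k:y_v>0\}$. Let $S_k$ be the set of $y\in\Sigma_k$ such that

1. $\operatorname{supp}_k(y)$ is a simplex of $K_k$,
2. $y_v\ge1$ for some $v\in V_k$, and
3. $y_v\le0$ for all $v\in V_j$ with $j\ne k-1,k$.

Each $S_k$ is a finite union of compact boxes.

**Proposition 5.1.** *Let $y(0)\in S_k$ and $\kappa=\operatorname{supp}_k y(0)$. Then $t_3\le(8|V_k|+17)/\nu$, and $y(t_3)$ lies in the interior of $S_{k+1}$ relative to $\{y_{c_{k+1}}=3\}$. The set $\operatorname{supp}_{k+1}y(t_3)$ is a chain of faces of $\kappa$ if $k\ne m-1$, and a face of $g(\kappa)$ if $k=m-1$.*

*Proof.* **Step 1: the inactive nodes.** Let $v\in V_j$ with $j\ne k,k+1$. By (C1) and the definition of $t_3$, we have $y_{c_{j-1}}\le3$ on $[0,t_3]$. So $s_v$ is false there. If also $j\ne k-1$, then $y_v<0$ on $(0,t_3]$ by (L3).

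For $v\in V_{k-1}$, the literal $h_v$ is false on $[0,t_2]$ by (C2). So $y_v\le-1$ on $[6/\nu,t_2]$. For $w\in V_{k+1}$, the literal $h_w$ is true on $[0,t_3]$ by (C1).

**Step 2: the nodes of $V_k$.** On $[0,t_2]$ we have $y_{c_{k+1}}\le2$ and $y_{c_k}\ge3$. So for every $v\in V_k$, the literal $h_v$ is true and $s_v$ is false. By (L3) and (L1), the set

$$\xi(t)=\{v\in V_k:\ y_v(t)>2\}$$

is contained in $\kappa$ and is nondecreasing in $t\in[0,t_2]$. It is nonempty for $t\ge2/\nu$, since some $y_v(0)\ge1$. For each $v\in V_k$, the times in $[0,t_2]$ at which $1<y_v<3$ form an interval of length at most $2/\nu$.

**Step 3: the passage ends.** Put $n=|V_k|$ and $t'=(8n+12)/\nu$, and suppose that $t_1>t'+3/\nu$. Remove from $[6/\nu,t']$ the $n$ intervals found in Step 2. What remains consists of at most $n+1$ intervals of total length at least $(6n+6)/\nu$. One of them, $J$, has length at least $6/\nu$.

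On $J$ the set $\xi(t)$ is a fixed face $\xi$ of $\kappa$. Moreover, $y_v\ge3$ for $v\in\xi$ and $y_v\le1$ for $v\in V_k\setminus\xi$. Let $w=\xi$ if $k\ne m-1$, and let $w=g(v)$ for some $v\in\xi$ otherwise. On $J$ we also have $y_{c_k}\ge4$ and $y_{c_{k+1}}<1$, so $s_w$ is true.

By (L2) and (L1), $y_w\ge3$ from the end of $J$ until $t_3$. Together with Step 1, this makes $e_{k+1}$ true on $[t',t'+3/\nu]$, which contradicts (C3). Hence $t_1\le(8n+15)/\nu$, and (C4) gives the bound on $t_3$.

**Step 4: the new support.** Let $C=\{w\in V_{k+1}:y_w(t_3)\ge0\}$. For each $w\in C$, (L3) gives a time $t_w\le t_3$ at which $s_w$ is not false. Then $y_{c_{k+1}}(t_w)<2$, so $t_w<t_2$.

Suppose $k\ne m-1$. Since $u_w$ is not false at $t_w$, we have $y_v(t_w)>2$ for $v\in w$ and $y_v(t_w)<2$ for $v\in V_k\setminus w$. That is, $w=\xi(t_w)$. As $\xi(t)$ is nondecreasing, $C$ is a chain of faces of $\kappa$.

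Suppose $k=m-1$. Then $w=g(v)$ for some $v\in\xi(t_w)$, so $C\subset g(\kappa)$.

**Step 5: arrival.** At the time $t_0$ of (C4), the formula $e_{k+1}$ is not false. So $y_v(t_0)<0$ for all $v\in V_{k-1}$, and $y_w(t_0)>2$ for some $w\in V_{k+1}$. By Step 1, (L3) and (L1), both statements persist until $t_3$.

Thus $C$ is a simplex of $K_{k+1}$, and at $t_3$ one of its vertices has coordinate larger than $2$. All coordinates in $V_{k+1}\setminus C$ are negative. So are all clock and data coordinates with index different from $k$ and $k+1$. Since $y(t_3)$ is interior to $B$, every nearby point of the hyperplane belongs to $S_{k+1}$. ∎

### 5.2. Proof of Theorem 3.2

Embed $X$ in a Euclidean space, and let $\rho$ be a retraction of a neighborhood onto $X$. Choose $\delta'>0$ so that, whenever $z,z'\in X$ and $d(z,z')<\delta'$, the path $\rho((1-\lambda)z+\lambda z')$ is defined and stays at distance less than $\delta$ from $z$.

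Choose a triangulation $K$ of $X$ in which every closed simplex, and its image under $f$, has diameter less than $\delta'/3$. By the simplicial approximation theorem, for some $m\ge4$ there is a simplicial map $g:\operatorname{sd}^{m-1}K\to K$ such that $g(v)$ and $f(v)$ lie in a common closed simplex of $K$ for every vertex $v$.

Take the relay network of $g$ and a compatible combinatorial parameter, which exists by Lemma 2.4. Fix $Z$ in it, and take $\varepsilon$ small as in Lemma 4.1. By Proposition 5.1 and (C5), $S=S_0$ is a trapping section, and $P$ is the composition of the $m$ passages. The return time is bounded in terms of $\nu$ and $K$.

For $y\in S$, let $\pi(y)$ be the point of $X$ whose barycentric coordinates are proportional to $(\max\{y_v,0\})_{v\in V_0}$. For $z\in X$ with barycentric coordinates $(z_v)$, define $\iota(z)$ by

$$y_v=z_v/\max_u z_u\quad(v\in V_0),\qquad y_{c_0}=3,$$

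with all other coordinates equal to $0$. Both maps are continuous, and $\pi\iota=\mathrm{id}_X$.

The fiber $\pi^{-1}(z)$ consists of the points of $\Sigma_0$ that satisfy condition 3, have $y_v\le0$ where $z_v=0$, and have $y_v=\mu z_v$ where $z_v>0$, for some $\mu\ge1/\max_uz_u$. It is convex in the coordinates $y$. Therefore $H_\lambda(y)=(1-\lambda)\iota\pi(y)+\lambda y$ proves (a).

Now let $y\in S$ and $\kappa=\operatorname{supp}_0(y)$, so that $\pi(y)$ lies in the closed simplex $|\kappa|$. By Proposition 5.1, the orbit of $y$ reaches $S_{m-1}$ with a support $\kappa'$ satisfying $|\kappa'|\subset|\kappa|$, and then $\pi P(y)\in|g(\kappa')|$. For any vertex $v$ of $\kappa'$,

$$d(\pi P(y),f\pi(y))\le d(\pi P(y),g(v))+d(g(v),f(v))+d(f(v),f\pi(y))<\delta' .$$

The homotopy $\iota\rho((1-\lambda)f\pi+\lambda\pi P)$ joins $\iota f\pi$ to $\iota\pi P$, and $H_\lambda P$ joins $\iota\pi P$ to $P$. Their concatenation satisfies (b). ∎

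## 6. Proofs of Theorems 3.3 and 3.4

A *$\delta$-pseudo-orbit* of $f$ is a sequence $(z_j)_{j\in\mathbb Z}$ with $d(z_{j+1},f(z_j))<\delta$. By Theorem 3.2(b), $\pi$ sends full orbits of every $P_\lambda$ to $\delta$-pseudo-orbits.

Write $\operatorname{Inv}Q$ for the union of the full orbits of $f$ in a compact set $Q$. Taking limits of pseudo-orbits gives the following fact.

> (†) For every neighborhood $O$ of $\operatorname{Inv}Q$ and all small $\delta$, every $\delta$-pseudo-orbit in $Q$ lies in $O$.

*Proof of Theorem 3.3.* The map $\pi$ is a homotopy equivalence and $\pi P\simeq f\pi$. Hence the mapping tori of $P$ and $f$ are homotopy equivalent.

By (†) with $O=\operatorname{int}Q$, the set $\pi^{-1}(Q)$ is an isolating neighborhood for every $P_\lambda$ when $\delta$ is small. The Conley index is constant along a homotopy with a common isolating neighborhood [17]. It therefore suffices to consider $P_0=\iota f\pi$, whose maximal invariant set in $\pi^{-1}(Q)$ is $\iota(\operatorname{Inv}Q)$.

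Let $(Q^1,Q^0)$ be an index pair for $\operatorname{Inv}Q$. This is a compact pair such that $f(Q^0)\cap Q^1\subset Q^0$ and $f(Q^1\setminus Q^0)\subset Q^1$, and such that the maximal invariant set in $\operatorname{cl}(Q^1\setminus Q^0)$ equals $\operatorname{Inv}Q$ and lies in $\operatorname{int}(Q^1\setminus Q^0)$. Since $\pi P_0=f\pi$, the preimages under $\pi$ form an index pair for $\iota(\operatorname{Inv}Q)$. The homotopy $H_\lambda$ preserves these preimages. So $\pi$ induces a pointed homotopy equivalence

$$\pi^{-1}(Q^1)/\pi^{-1}(Q^0)\to Q^1/Q^0,$$

and it intertwines the index maps. The two indices are therefore equal. ∎

To find periodic orbits we use the fixed point index on compact polyhedra, with its standard existence, homotopy and commutativity properties [4, Chapter VII].

**Lemma 6.1.** *Let $S,X$ be compact polyhedra, and let $\pi:S\to X$, $\iota:X\to S$ and $f:X\to X$ be continuous with $\pi\iota=\mathrm{id}_X$. Let $P_\lambda:S\to S$ be a homotopy with $P_0=\iota f\pi$, and let $W_0,\dots,W_{n-1}\subset X$ be open. Assume the following.*

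> (∗) *If $P_\lambda^n(x)=x$ and $\pi P^j_\lambda(x)\in\overline{W_j}$ for all $0\le j<n$, then $\pi P_\lambda^j(x)\in W_j$ for all these $j$.*

*If $f^n$ has nonzero fixed point index on $W=\bigcap_j f^{-j}(W_j)$, then $P_1^n$ has a fixed point $x$ with $\pi P_1^j(x)\in W_j$ for all $0\le j<n$.*

*Proof.* The set of $(x,\lambda)$ with $\pi P_\lambda^j(x)\in W_j$ for all $j$ is open. By (∗), the pairs in it with $P^n_\lambda(x)=x$ form a compact set. So the index of $P_\lambda^n$ on the slice at $\lambda$ does not depend on $\lambda$.

The slice at $\lambda=0$ is $\pi^{-1}(W)$, and $P_0^n=(\iota f^n)\circ\pi$. By commutativity, the index there equals that of $\pi\circ(\iota f^n)=f^n$ on $W$. It is nonzero, so the slice at $\lambda=1$ contains a fixed point. ∎

*Proof of Theorem 3.4.* The manifold can be triangulated, so Theorem 3.2 applies to $f$. Let $Q$ be a compact neighborhood of $\Omega$ with $\operatorname{Inv}Q=\Omega$. If $\Omega$ is an attractor, choose it so that $f(Q)\subset\operatorname{int}Q$.

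We use two standard properties of locally maximal hyperbolic sets [14, Sections 6.4 and 18.1].

- *Expansivity.* For small $r>0$, distinct orbits in $\Omega$ are at some time more than $2r$ apart.
- *Shadowing.* For each $r>0$, every $\delta$-pseudo-orbit with $\delta$ small enough that lies close enough to $\Omega$ stays within $r/2$ of an orbit in $\Omega$.

Fix such an $r$, small enough that the closed $r$-neighborhood of $\Omega$ lies in $Q$. By (†), we can choose $\delta$ so that every $\delta$-pseudo-orbit in $Q$ stays within $r/2$ of an orbit in $\Omega$. This orbit is unique by expansivity.

Let $\Omega'$ be the maximal invariant set of $P$ in $\pi^{-1}(Q)$. It is compact, and $P$ restricts to a homeomorphism of it. For $x\in\Omega'$, let $\psi(x)\in\Omega$ be the point whose orbit shadows $(\pi P^j(x))_j$. Uniqueness implies that $\psi P=f\psi$ and that $\psi$ has a closed graph. So $\psi$ is continuous.

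Let $z\in\Omega$ have least period $n$, and let $W_j$ be the open ball of radius $r$ about $f^j(z)$. A periodic orbit as in (∗) projects to a pseudo-orbit in $Q$. Its shadow stays within $3r/2$ of the orbit of $z$, and hence is that orbit. The pseudo-orbit therefore stays within $r/2$ of the orbit of $z$, which proves (∗).

By expansivity, $z$ is the only fixed point of $f^n$ in $W$. It is hyperbolic, so its index is $\pm1$. Lemma 6.1 gives $x\in\Omega'$ with $P^n(x)=x$, and the preceding argument shows that $\psi(x)=z$. The least period of $x$ is $n$, because $\psi P=f\psi$. The compact set $\psi(\Omega')$ contains all periodic points, so it equals $\Omega$.

Finally, if $f(Q)\subset\operatorname{int}Q$ and $\delta$ is small, then $P$ maps $\pi^{-1}(Q)$ into its interior. So $\Omega'$ is an attractor. ∎

## 7. Proof of Theorem 3.5

Consider the tent network, with $Z$ and $\varepsilon$ as in Lemma 4.1.

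### 7.1. The clock never stops

We bound $t_1$ in each passage, measuring time from the start of that passage.

*Passages 0 and 2.* In passage 0, $h_a$ is false on $[0,t_2]$. By (L4), $e_1$ is true on $[6/\nu,t_2]$, so $t_1\le9/\nu$ by (C3). Passage 2 is the same with $p,q$ in place of $a$.

*Passage 1.* On $[6/\nu,t_1]$ we have $y_{c_0}\le-1$ and $y_{c_2}\le1$, so $h_a,h_p,h_q$ are true. Suppose $t_1>19/\nu$. If one of $y_p,y_q$ is at most $1$ throughout $[6/\nu,9/\nu]$, then $e_2$ is true there. Otherwise both are at least $3$ on $[11/\nu,t_1]$ by (L1). Then $y_a\ge3$ on $[16/\nu,t_1]$ by (L2), so $e_2$ is true on $[16/\nu,19/\nu]$. Both cases contradict (C3).

*Passage 3.* On $[6/\nu,t_1]$ we have $y_{c_2}\le-1$, $y_{c_3}\ge4$ and $y_{c_0}\le1$. So $h_a,h_p,h_q$ and $G$ are true. Suppose $t_1>21/\nu$. If $y_a\le1$ throughout $[6/\nu,11/\nu]$, then $y_p\ge3$ on $[11/\nu,t_1]$ by (L2) and (L1). Otherwise $y_a\ge3$ on $[13/\nu,t_1]$, and then $y_q\ge3$ on $[18/\nu,t_1]$. In both cases $e_0$ is true on $[18/\nu,21/\nu]$, contradicting (C3).

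By (C4) and (C5), every point of $\Sigma_0$ returns to $\Sigma_0$ within time $66/\nu$, and the return time is continuous.

### 7.2. The return map

Put

$$S=\{y\in\Sigma_0:\ \max\{y_p,y_q\}\ge2\}.$$

Follow a solution from $y(0)\in S$ through the four passages. Let $t_r^k$ be the time $t_r$ of passage $k$, now measured from the start of passage 0. Lemma 4.4 gives the following.

1. The literal $h_p=h_q$ is true on $[0,t_2^1]$ and on $[t_0^3,t_3^3]$.
2. The literal $h_a$ is true on $[t_0^1,t_2^3]$.
3. The formula $G$ is false on $[0,t_3^2]$ and on $[t_2^3,t_3^3]$. Indeed, $y_{c_0}\ge2$ on $[0,t_2^0]$ and on $[t_2^3,t_3^3]$, while $y_{c_3}\le3$ on $[t_0^0,t_3^2]$.

Since $e_{k+1}$ is not false at $t_0^k$, we also have the following.

| time | inequality |
|---|---|
| $t_0^0$ | $y_a<0$ |
| $t_0^1$ | $y_a>2$, or $y_p<2$, or $y_q<2$ |
| $t_0^2$ | $y_p<0$ and $y_q<0$ |
| $t_0^3$ | $\max\{y_p,y_q\}>2$ |

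By item 1 and (L1), the last inequality persists until $t_3^3$. The inequalities on the clock nodes that define $\Sigma_0$ are strict at that time, by (C1) and (C4). So $S$ is a trapping section.

**Lemma 7.1.** *Let $y\in S$. If $\min\{y_p,y_q\}\le0$, then $P(y)_q<0$. If $\min\{y_p,y_q\}\ge2$, then $P(y)_p<0$.*

*Proof.* In the first case, item 3 and (L3) show that one of $y_p,y_q$ is nonpositive throughout $[0,t_3^2]$. So $s_a$ is false there, and $y_a<0$ on $[t_0^0,t_3^2]$. Hence $y_a$ and $y_q$ are both negative at $t_0^2$. As long as both are nonpositive, $s_a$ and $s_q$ are false. By (L3), neither can reach $0$ again.

In the second case, item 1 and (L1) give $y_p,y_q\ge2$ at $t_0^1$. Therefore $y_a(t_0^1)>2$. By item 2 and (L1), $y_a>2$ on $[t_0^1,t_2^3]$. Together with item 3, this makes $s_p$ false on $[t_0^1,t_3^3]$. Since $y_p(t_0^2)<0$, the claim follows from (L3). ∎

### 7.3. Symbolic dynamics

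Let $\chi(u)=\min\{1,\max\{0,u/2\}\}$, and define $\pi:S\to[0,1]$ by

$$\pi(y)=\tfrac12\big(1+\chi(y_q)-\chi(y_p)\big).$$

Its fibers are boxes. The fibers over $0$, $\tfrac12$ and $1$ are the subsets of $S$ on which $y_q\le0$, $\min\{y_p,y_q\}\ge2$ and $y_p\le0$, respectively. Define $\iota(z)$ by $y_p=\min\{2,4-4z\}$, $y_q=\min\{2,4z\}$ and $y_{c_0}=3$, with all other coordinates $0$. Then $\pi\iota=\mathrm{id}$.

Let $f(z)=1-|2z-1|$ be the tent map. Let $P_\lambda$ be the concatenation of the homotopies $\iota((1-\lambda)f\pi+\lambda\pi P)$ and $(1-\lambda)\iota\pi P+\lambda P$. It joins $\iota f\pi$ to $P$. By Lemma 7.1, for every $\lambda$,

$$\pi(y)\in\{0,1\}\ \Rightarrow\ \pi P_\lambda(y)=0,\qquad\qquad \pi(y)=\tfrac12\ \Rightarrow\ \pi P_\lambda(y)=1. \tag{7.1}$$

Let $w_0\dots w_{n-1}$ be a binary word containing a $1$. Put $W_j=(0,\tfrac12)$ if $w_j=0$, and $W_j=(\tfrac12,1)$ if $w_j=1$. By (7.1), a periodic orbit of $P_\lambda$ that meets $\pi^{-1}\{0,\tfrac12,1\}$ lies entirely in $\pi^{-1}(0)$. Since some $w_j=1$, condition (∗) holds.

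The set $W$ is an open interval that $f^n$ maps affinely onto $(0,1)$, with slope $\pm2^n$. So $f^n$ has exactly one fixed point in $\overline W$. It lies in $W$ by the argument just given, and its index is $\pm1$. Lemma 6.1 now gives a fixed point of $P^n$ with itinerary $w$, whose orbit avoids $\pi^{-1}\{0,\tfrac12,1\}$.

By Lemma 7.1, $P$ maps the box $D=\pi^{-1}(0)$ into its interior relative to $S$. So $D$ contains a fixed point by Brouwer's theorem, and the set $O=\bigcup_{n\ge0}P^{-n}(D)$ is open in $S$. By (7.1), $O$ contains $\pi^{-1}(\tfrac12)$.

Let $\Omega'$ be the union of the maximal invariant sets of $P$ in $D$ and in $S\setminus O$. It is compact, it misses $\pi^{-1}(\tfrac12)$, and it contains all the periodic points found above. Put $\psi(y)_j=0$ if $\pi P^j(y)<\tfrac12$, and $\psi(y)_j=1$ otherwise. Then $\psi:\Omega'\to\{0,1\}^{\mathbb Z}$ is continuous and intertwines $P$ with the shift.

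Every sequence of least period $n$ is the image of a fixed point of $P^n$, which must have least period $n$. Periodic sequences are dense, so $\psi$ is onto. Thus $P$ covers the shift, and its topological entropy is at least $\log2$.

The return time is at most $66/\nu$. By the variational principle and Abramov's formula for the entropy of a suspension, the flow has entropy at least $\nu\log2/66$. ∎

## 8. Discussion

A combinatorial parameter determines the equilibria of steep sigmoidal systems through a finite list of cells [5]. We have shown that no comparable list of periodic orbits exists, and that the same finite data can nevertheless guarantee very detailed recurrent dynamics. A graph and a set of inequalities can prescribe a return map to any accuracy, independently of all time scales. The essential ingredient is the order of the thresholds at a node, which lets the clock proceed while a latch is still undecided.

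The conclusions are topological. They give semiconjugacies and lower bounds, and the systems may have additional periodic orbits. We do not claim that Lebesgue typical trajectories are chaotic. The orbits we find may also spend time in the thin layers around self-activation thresholds. We therefore make no claim about classical solutions of the switching system, which here, as in [5], serves only as a source of data. Finally, the required steepness depends on $Z$, and the relay networks grow as $\delta$ decreases.

Several questions remain. Planar flows have zero entropy, so the least number of nodes for which a region forces chaos lies between three and seven. We do not know its value. We also do not know whether a region can force chaos on a set of initial conditions of positive measure, or whether Theorem 3.2 holds for networks without self edges.
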